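\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Global Strichartz estimates and nonlinear waves on ALF manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global-in-time Strichartz estimates without loss of derivatives for the wave equation on asymptotically locally flat four-manifolds with a circle symmetry and positive mass. Waves with zero mean on the circles satisfy the estimates of $\R^4$, including the endpoint. General waves satisfy estimates in the admissible range of $\R^3$. The estimates hold outside a compact set for arbitrary trapping, and everywhere on nontrapping manifolds such as Taub--NUT space. As an application, we obtain small data scattering for the energy-critical wave equation on the Kaluza--Klein monopole, with no symmetry assumption on the data.
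\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $(M,g)$ be a complete Riemannian manifold, let $\HH=-\Delta_g$, and consider
\begin{equation}\label{wave}
\partial_t^2u+\HH u=F,\qquad (t,x)\in\R\times M.
\end{equation}
Strichartz estimates bound $u$ in $L^q_tL^p_x$ by Sobolev norms of its data. For $2\le q\le\infty$ and $2\le p<\infty$ we put
\[
\theta=\frac12-\frac1p,\qquad s_d=s_d(q,p)=d\theta-\frac1q,
\]
and we call $(q,p)$ \emph{$d$-admissible} if $2/q\le(d-1)\theta$. We write $\|f\|_{\dot H^s}=\|\HH^{s/2}f\|_{L^2}$.

On $\R^d$ the estimates hold globally in time for $d$-admissible pairs, with regularity $s_d$; see Strichartz \cite{St} and Keel--Tao \cite{KT}. On closed manifolds they hold locally in time \cite{Kap,Ta}. Global estimates depend on the geometry at infinity. Euclidean ends were treated by Smith--Sogge \cite{SS}, Burq \cite{Bu} and Metcalfe--Tataru \cite{MT}, and nontrapping conic ends by Hassell--Zhang \cite{HZ} (Schr\"odinger) and Zhang \cite{Zh} (wave). For the Schr\"odinger equation on conic ends, Bouclet--Mizutani \cite{BM} obtained estimates outside a compact set under a polynomial resolvent bound.

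This paper concerns ends which are circle bundles over $\R^3$ with fibres of bounded length. They are called asymptotically locally flat (ALF), and are the basic examples of the fibred boundary geometry of Mazzeo--Melrose \cite{MM}. In this geometry the resolvent near zero energy is understood \cite{GTV,KR}. Global Strichartz estimates are known on exact products of $\R^d$ with a compact manifold, where the variables separate \cite{TV,HV}. The flat spacetime $\R^{1+3}\times S^1$ is nonlinearly stable \cite{HSW}, and perturbations of the Kaluza--Klein monopole have been studied within a symmetry class \cite{BCG}. To our knowledge, global Strichartz estimates were not known on any nonflat Ricci-flat ALF space.

We now describe the setting. Write $a\in S^j$ if $|\partial_x^\alpha a|\le C_\alpha\jb x^{j-|\alpha|}$ for all $\alpha$; for tensors this refers to Cartesian components. Let $(M,g)$ be a complete connected four-manifold with an isometric action of $S^1=\R/2\pi\Z$. Let $K$ be the generator, and set $\ell=|K|_g$ and $W=\ell^{-2}-1$. We make two assumptions.
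\begin{itemize}
\item[(A1)] Outside an invariant compact set, $M$ is a principal circle bundle over $\{x\in\R^3:|x|>r_0\}$, and $g=g_B+\ell^2\vartheta^2$, where $g_B$ is a metric on the base and $\vartheta$ is a connection form. For some $0<\mu\le1$ and some $m>0$, called the mass,
\[
g_B-dx^2\in S^{-\mu},\qquad d\vartheta\in S^{-2},\qquad W-m|x|^{-1}\in S^{-1-\mu}.
\]
\item[(A2)] $\ell<1$ on $M$.
\end{itemize}
We say that $M$ is \emph{nontrapping} if no geodesic stays in a compact set for all positive times. In that case (A2) follows from (A1), because the orbit through a maximum point of $\ell$ is a closed geodesic. It also follows from (A1) if $M$ is Ricci-flat, because then $\Delta\ell^2=2|\nabla K|^2\ge0$.

The assumptions hold for the Euclidean Schwarzschild and Taub-bolt metrics, after scaling, and for all multi-Taub--NUT metrics
\[
g=U\,dx^2+U^{-1}\vartheta^2,\qquad U=1+\sum_{i=1}^n\frac1{2|x-x_i|},\qquad d\vartheta=*dU.
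\]
For $n=1$ and $x_1=0$ this is Taub--NUT space, and $(\R\times M,-dt^2+g)$ is the Kaluza--Klein monopole. Here $U|x|^2$ and $U^{-1}$ have positive radial derivatives. Hence the squared distance to the centre is strictly convex, and Taub--NUT space is nontrapping.

\begin{theorem}[Global-in-time Strichartz estimates]\label{main}
Assume {\rm(A1)} and {\rm(A2)}. There is a compact set $\mathcal K\subset M$, which is empty if $M$ is nontrapping, with the following properties.

{\rm(a)} Let $(q,p)$ and $(\tilde q,\tilde p)$ be $4$-admissible, with $s=s_4(q,p)=1-s_4(\tilde q,\tilde p)$. Let $u$ solve \eqref{wave} and have zero mean on every orbit, and let $F=0$ on $\R\times\mathcal K$. Then
\begin{equation}\label{Sa}
\|u\|_{L^q(\R;L^p(M\setminus\mathcal K))}+\|u\|_{L^\infty\dot H^s}
\lesssim\|u(0)\|_{\dot H^s}+\|\partial_tu(0)\|_{\dot H^{s-1}}+\|F\|_{L^{\tilde q'}L^{\tilde p'}}.
\end{equation}
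If $F=0$, this holds for every $4$-admissible $(q,p)$ with $s=s_4(q,p)$. The endpoint $(q,p)=(2,6)$ is included.

{\rm(b)} If $(q,p)$ is $3$-admissible, then for arbitrary $f$,
\begin{equation}\label{Sb}
\|e^{\pm it\sqrt\HH}f\|_{L^q(\R;L^p(M\setminus\mathcal K))}\lesssim\|f\|_{\dot H^{s_3}}+\|f\|_{\dot H^{s_4}}.
\end{equation}
\end{theorem}

\begin{remark}
The ranges and regularities are optimal. Indeed, translating the data to infinity gives the same estimates on flat $\R^3\times S^1$. There the zero mode is a wave on $\R^3$, which forces $3$-admissibility and the exponent $s_3$ in (b). Concentration at a point forces the conditions of $\R^4$.

The sign of $m$ matters. If $m<0$ and $k\ne0$, the operator $L_k$ of Section 2 has essential spectrum $[0,\infty)$. Its quadratic form is negative on a bump function of width $\rho$ at distance $2\rho$, for large $\rho$. So $L_k$ has an eigenvalue, and both estimates fail for every $q<\infty$.

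In the trapping case we make no claim inside $\mathcal K$. We also do not treat metrics without an exact circle symmetry.
\end{remark}

We outline the proof. The $k$-th Fourier mode of $u$ solves a Klein--Gordon equation of mass $|k|$, with a monopole field and a repulsive Coulomb potential $k^2m/|x|$. Thus there are infinitely many thresholds, and the long-range potentials grow with $k$. All estimates have to be uniform in $k$ and in the distance to the threshold.

The first step is a uniform bound for the spectral measure on large annuli. We use a radial energy functional with a Carleman weight, a method due to Cardoso--Vodev \cite{CV}, Rodnianski--Tao \cite{RT} and Datchev \cite{Da}, together with a separate argument near the thresholds.

Next we rescale each mode and each dyadic energy range to a semiclassical problem, in which the potential is small beyond the turning radius. For one fixed repulsive potential and the Schr\"odinger equation, such a scaling was used by Mizutani \cite{Mi}. Following \cite{HZ,Zh}, we avoid caustics by cutting the solution into finitely many microlocal pieces and applying the Keel--Tao theorem to each piece. The pieces are described by an Isozaki--Kitada parametrix \cite{IK}, as in \cite{BT,Mi}. When the frequency is much larger than $|k|$, one eigenvalue of the Hessian of the phase is far smaller than the perturbation. We show that it survives, because the phase is jointly homogeneous in the momentum and in $k$. The resulting factor $|k|^{-\theta}$ is exactly what Sobolev embedding on the circles requires.

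As an application we consider
\begin{equation}\label{nlw}
\partial_t^2u+\HH u=\pm|u|^{a-1}u.
\end{equation}

\begin{theorem}\label{nonlin}
Let $M$ satisfy {\rm(A1)} and be nontrapping. Consider one of the following cases.
\begin{itemize}
\item[(i)] $a=3$, $\mathcal H=(\dot H^1\cap\dot H^{1/2})\times(L^2\cap\dot H^{-1/2})$ and $\mathcal S=L^3L^6\cap L^4L^4$.
\item[(ii)] $a=7/3$, $\mathcal H$ consists of the data in $\dot H^{1/2}\times\dot H^{-1/2}$ which are odd under the action of $\pi\in S^1$, and $\mathcal S=L^{10/3}L^{10/3}$.
\end{itemize}
For small data in $\mathcal H$, equation \eqref{nlw} has a unique global solution with $u\in\mathcal S$ and $(u,\partial_tu)\in C(\R;\mathcal H)$. It scatters in $\mathcal H$ to linear solutions as $t\to\pm\infty$.
\end{theorem}

The power in (i) is energy-critical. The power in (ii) lies below John's exponent $1+\sqrt2$ for small data blow-up on $\R^3$ \cite{Jo}, so this case relies on the four-dimensional range in Theorem \ref{main}(a).

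Section 2 contains the spectral measure and local energy estimates. In Section 3 we construct the microlocalized propagators and prove their $L^2$ and dispersive bounds. Theorem \ref{main} is proved in Section 4, and Theorem \ref{nonlin} in Section 5.

\section{The spectral measure and local energy estimates}

\subsection{Fourier modes and local estimates}
After enlarging $r_0$, extend $|x|$ to a smooth invariant function $r\ge1$ on $M$, with $r\le r_0$ off the end. Put $M_\rho=\{r\le\rho\}$ and $A_\rho=\{\rho\le r\le2\rho\}$. By (A1) and (A2), $W\ge c_W/r$ for some $c_W>0$.

Let $L^2_k=\{u\in L^2:Ku=iku\}$, and let $L_k$ be the restriction of $\HH-k^2$ to $L^2_k$. Let $d_H$ be the component of $d$ orthogonal to the orbits. On $L^2_k$ we have
\[
\jb{L_ku,u}=\int_M|d_Hu|^2+k^2W|u|^2,\qquad |d|u||\le|d_Hu|.
\]
Thus $L_k\ge0$ and $\ker L_k=0$. If $\zeta$ is real, invariant, Lipschitz and compactly supported, integration by parts gives
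\begin{equation}\label{ims}
\int|d_H(\zeta u)|^2+(k^2W-E)\zeta^2|u|^2=\int|d\zeta|^2|u|^2+\re\jb{(L_k-E)u,\zeta^2u}.
\end{equation}
For invariant $\phi$ supported in $M_{2\rho}$ we have
\begin{equation}\label{hardy}
\|\phi/r\|_{L^2}\lesssim\|d\phi\|_{L^2},\qquad \|\phi\|_{L^4}\lesssim\rho^{1/4}\|d\phi\|_{L^2}.
\end{equation}
On the end, these follow from the Hardy and $L^6$ Sobolev inequalities outside a ball of $\R^3$, and from H\"older's inequality. On the compact part they then follow from Poincar\'e's inequality and $H^1\subset L^4$.

\begin{lemma}\label{local}
Let $\rho\ge r_0+3$.

{\rm(i)} There is $C=C(\rho)$ such that for all $\tau\ge0$ and all smooth $u$,
\[
\|u\|_{H^1(M_{\rho+1})}\le e^{C\jb\tau}\big(\|u\|_{L^2(\rho<r<\rho+3)}+\|(\HH-\tau^2)u\|_{L^2(M_{\rho+3})}\big).
\]

{\rm(ii)} If $\phi\ge0$ is invariant and $\Delta\phi\ge-B\rho^{-2}\phi$ weakly in $M_{2\rho}$, then
\[
\|\phi\|_{L^\infty(M_\rho)}\le C_B\,\rho^{-3/2}\|\phi\|_{L^2(M_{2\rho})},
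\]
with $C_B$ independent of $\rho$.

{\rm(iii)} If $M$ is nontrapping, there is $C=C(\rho)$ such that $\|\psi\|_{L^2(M_\rho)}\le C\|\psi\|_{L^2(A_\rho)}$ for all $\tau\ge0$ and all smooth solutions of $(\HH-\tau^2)\psi=0$.
\end{lemma}

\begin{proof}
Let $\chi=1$ on $M_{\rho+1}$ be supported in $M_{\rho+2}$. Since $M$ is connected and noncompact, there is a smooth function without critical points on $M_{\rho+3}$. The standard semiclassical Carleman estimate, with a convexification of this function as weight (see \cite[\S7.2]{Zw} and \cite{RT}), gives
\[
\|z\|_{H^1}\le e^{C\jb\tau}\|(\HH-\tau^2)z\|_{L^2}\qquad\text{if }\supp z\subset M_{\rho+2}.
\]
Take $z=\chi u$ and bound $[\HH,\chi]u$ by the interior elliptic estimate. This proves (i).

Part (ii) is Moser iteration with cutoffs depending on $r$. By the $L^4$ inequality in \eqref{hardy}, the constant it produces is $C_B(\rho^{1/4}/\rho)^2$.

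For bounded $\tau$, (iii) follows from (i). Suppose it fails along $\tau_n\to\infty$. We may then normalize so that $\|\chi\psi_n\|_{L^2}=1$ and $\|(\HH-\tau_n^2)\chi\psi_n\|_{L^2}=o(\tau_n)$. A semiclassical defect measure of $\chi\psi_n$ is a compactly supported probability measure on $S^*M$ which is invariant under the geodesic flow \cite[Chapter 5]{Zw}. This contradicts nontrapping.
\end{proof}

\subsection{A uniform bound for the spectral measure}

\begin{proposition}\label{spec}
There are $R_0$ and $C$ such that, for all $k\in\Z$, $\rho\ge R_0$ and intervals $I\subset(0,\infty)$,
\begin{equation}\label{specest}
\|1_{A_\rho}1_I(\sqrt{L_k})\|_{L^2\to L^2}^2\le C\rho|I|.
\end{equation}
\end{proposition}

\begin{proof}
The left side is subadditive in $I$. It therefore suffices to prove the bound $C\rho|I|+O(|I|^2)$ for short subintervals $I$ of a compact set $J\subset(0,\infty)$. Constants in the terms $O(|I|^2)$ may depend on all parameters.

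Let $u=1_I(\sqrt{L_k})u$ have norm one, choose $\nu\in I$, and put $f=(L_k-\nu^2)u$. For short $I$, using \eqref{hardy},
\begin{equation}\label{quasi}
\|f\|_{L^2}\le3\nu|I|,\qquad \|d_Hu\|_{L^2}+\|u/r\|_{L^2}\lesssim\nu.
\end{equation}

\emph{Step 1: polar coordinates.} The vector field $\nabla r/|\nabla r|^2$ is invariant and horizontal. On the base it equals $\partial_r$ plus a vector field on $S^2$ with coefficients in $S^{-1-\mu}$. Its integral curves therefore have limiting directions, which they approach up to $S^{-\mu}$. Its flow identifies the end equivariantly with $[r_0,\infty)\times\Sigma$, where $\Sigma$ is a circle bundle over the sphere of limiting directions. In these coordinates
\[
g=Q(dr^2+r^2\bar g_r)+\ell^2\vartheta_r^2,\qquad Q-1,\ \bar g_r-g_{S^2}\in S^{-\mu},\qquad \partial_r\vartheta_r=\iota_{\partial_r}d\vartheta=O(r^{-1}).
\]
Give $\Sigma$ the invariant measure $d\sigma$ induced by $g_{S^2}$. In this proof, $\|\cdot\|$ and $\jb{\cdot,\cdot}$ without subscripts refer to $L^2(\Sigma)$, and primes are $r$-derivatives. Write $d\mathrm{vol}_g=Q\Theta^2dr\,d\sigma$, so that $\Theta-r\in S^{1-\mu}$. Then
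\[
\Theta Q(L_k-\nu^2)\Theta^{-1}=-\partial_r^2+\Lambda(r)-\nu^2Q+V,
\]
where $V=O(r^{-2-\mu})$ is independent of $k$, and
\[
\jb{\Lambda z,z}=\int_\Sigma r^{-2}|dz-ikz\vartheta_r|_{\bar g_r}^2+k^2QW|z|^2\,d\sigma.
\]
Differentiation in $r$ multiplies these two terms by $-(2+o(1))/r$ and $-(1+o(1))/r$, respectively. It also produces a cross term bounded by
\[
Cr^{-3}|k||z|\,|dz-ikz\vartheta_r|\le Cr^{-3/2}\big(r^{-2}|dz-ikz\vartheta_r|^2+k^2r^{-1}|z|^2\big).
\]
Hence, for $r$ large independently of $k$,
\begin{equation}\label{repul}
\Lambda'\le-\Lambda/(2r).
\end{equation}

\emph{Step 2: the radial energy.} Let $\delta=\mu/2$ and
\[
w(r)=r^\delta\quad(r\le2\rho),\qquad w(r)=(2\rho)^\delta\big(2-(2\rho/r)^\delta\big)\quad(r\ge2\rho).
\]
Then $w'$ is positive and decreasing, and $\frac\delta2r^{-1-\delta}\le w'/w\le\delta/r$. Let $r_1$ be large. Let $\varphi$ vanish near infinity and satisfy $\varphi'=\nu b$, where
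\[
\text{either}\quad b=0\qquad\text{or}\qquad b=\tfrac\delta8\log^+(R_1/r),\quad r_1+5\le R_1\le\rho.
\]
In both cases $\varphi\le0$, $|wb'|\le w'/8$ and $(wb^2)'\ge w'(b^2-b/4)\ge-w'/64$.

Let $\chi(r)$ vanish for $r\le r_1$ and equal one for $r\ge r_1+1$. Set
\[
v=e^\varphi\chi\Theta u,\qquad \mathcal E=\|v'\|^2+\jb{(\nu^2Q+\varphi'^2-\Lambda)v,v}.
\]
The equation for $v$ is
\begin{gather*}
v''+(\nu^2Q+\varphi'^2-\Lambda)v=2\varphi'v'+\varphi''v-f_1,\\
f_1=e^\varphi\chi\Theta Qf-Vv-e^\varphi[\partial_r^2,\chi]\Theta u.
\end{gather*}
Therefore
\begin{align*}
(w\mathcal E)'={}&(w'+4w\varphi')\|v'\|^2+\nu^2\jb{(wQ+wb^2)'v,v}-\jb{(w\Lambda)'v,v}\\
&+2\nu wb'\re\jb{v,v'}-2w\re\jb{f_1,v'}.
\end{align*}
By \eqref{repul}, $(w\Lambda)'\le0$. Also $(wQ)'\ge\frac34w'$ if $r_1$ is large. So
\[
(w\mathcal E)'\ge\tfrac12w'(\|v'\|^2+\nu^2\|v\|^2)-2w\|f_1\|\,\|v'\|.
\]
Since $w$ is bounded, $\Lambda\ge0$ and $v,v'\in L^2$, we have $\liminf_{r\to\infty}w\mathcal E\le0$. Since $w'$ decreases, Hardy's inequality $\int w'r^{-2}\|v\|^2\le4\int w'\|v'\|^2$ holds. Integration gives
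\[
X:=\int w'\big(\|v'\|^2+(\nu^2+r^{-2})\|v\|^2\big)dr\lesssim\int w\|f_1\|\,\|v'\|\,dr.
\]
The term $Vv$ contributes at most $Cr_1^{\delta-\mu}X$. We fix $r_1$ so that it is absorbed. Applying Cauchy--Schwarz to the commutator term, we obtain
\begin{equation}\label{XY}
X\le C\rho^\delta\|f\|_{L^2}\|v'\|_{L^2(drd\sigma)}+Ce^{2\varphi(r_1+1)}Y,\qquad Y=\int_{M_{r_1+1}}|u|^2+|d_Hu|^2,
\end{equation}
with $C$ independent of $k,\nu,\rho$ and $R_1$. It remains to absorb $Y$.

\emph{Step 3: the case $\nu\le c_0\jb k$.} Take $b=0$, and let $r_2\gg r_1$ and $\rho\ge r_2$. If $c_0$ is small in terms of $r_2$, then $\nu^2-k^2W\le cr_2^{-2}$ on $M_{2r_2}$, with $c\le1$ as small as we like. By \eqref{hardy}, the Dirichlet realization of $L_k-\nu^2$ on $M_{2r_2}$ is bounded below by a multiple of $r_2^{-2}$. Solving the Dirichlet problem with source $f$, we can write $u=\psi+O_{L^2}(r_2^2\|f\|_{L^2})$ on $M_{2r_2}$, where $(L_k-\nu^2)\psi=0$. Now
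\[
\tfrac12\Delta|\psi|^2=|d_H\psi|^2+(k^2W-\nu^2)|\psi|^2,
\]
so $\Delta|\psi|\ge-r_2^{-2}|\psi|$ weakly. Lemma \ref{local}(ii) yields
\begin{align*}
\|u\|^2_{L^2(M_{r_1+2})}&\le Cr_2^{-3}\|u\|^2_{L^2(M_{2r_2})}+O(|I|^2)\\
&\le Cr_2^{-3}\|u\|^2_{L^2(M_{r_1+2})}+Cr_2^{-\delta}X+O(|I|^2),
\end{align*}
with $C$ independent of $r_2$. With \eqref{ims} this gives $Y\le Cr_2^{-\delta}X+O(|I|^2)$. We fix $r_2$ so that this is absorbed in \eqref{XY}, and then we fix $c_0$.

\emph{Step 4: the case $\nu\ge c_0\jb k$.} Take the second choice of $b$. Here $\tau=(k^2+\nu^2)^{1/2}$ satisfies $\jb\tau\lesssim\nu$. By Lemma \ref{local}(i),
\[
Y\le e^{C\nu}e^{-2\varphi(r_1+2)}X+O(|I|^2),
\]
with $C$ independent of $R_1$. Moreover,
\[
\varphi(r_1+2)-\varphi(r_1+1)\ge\tfrac\delta8\,\nu\log\big(R_1/(r_1+2)\big).
\]
As $\nu\ge c_0$, a large fixed $R_1$ again allows us to absorb $Y$.

In both cases $\|v'\|_{L^2(drd\sigma)}\lesssim\nu$ by \eqref{quasi}. Hence, for $\rho\ge R_0:=\max(r_2,R_1)$,
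\[
\rho^{\delta-1}\nu^2\|u\|^2_{L^2(A_\rho)}\lesssim X\lesssim\rho^\delta\nu^2|I|+O(|I|^2).\qedhere
\]
\end{proof}

\subsection{Local energy estimates}
Let $f_k$ be the component of $f$ in $L^2_k$. For $\nu\in2^\Z$ set
\[
f_{k,\nu}=1_{[\nu,2\nu)}(\sqrt{L_k})f_k,\qquad u_{k,\nu}=e^{-it\sqrt\HH}f_{k,\nu},\qquad \lambda=(k^2+\nu^2)^{1/2}.
\]
The $f_{k,\nu}$ are orthogonal and sum to $f$. By density, we may assume that only finitely many are nonzero.

Kato's theorem \cite{Ka} states that, for $B$ bounded and $A$ self-adjoint,
\[
\int_\R\|Be^{-itA}f\|^2dt\le2\pi\sup_I\frac{\|B1_I(A)\|^2}{|I|}\,\|f\|^2.
\]
With \eqref{specest} and the change of variable from $\sqrt{L_k}$ to $\sqrt\HH$, it gives
\begin{equation}\label{led}
\|u_{k,\nu}\|^2_{L^2(\R\times A_\rho)}\lesssim\rho\,\frac\lambda\nu\,\|f_{k,\nu}\|^2_{L^2},\qquad\rho\ge R_0.
\end{equation}
By Lemma \ref{local}(i), estimate \eqref{specest} for $I\subset[\nu,2\nu)$ also holds with $M_\rho$ in place of $A_\rho$, with a constant depending on $k,\nu,\rho$. So $u_{k,\nu}\in L^2(\R;L^2_{\rm loc})$. Its Fourier transform in time is, for almost every frequency, a smooth solution of $(L_k-E)\psi=0$ with $\nu^2\le E\le4\nu^2$. Thus $L^2$-based estimates for such solutions pass to $u_{k,\nu}$ by Plancherel's theorem. The time frequencies lie in an interval of length $O(\nu^2/\lambda)$, so Bernstein's inequality in $t$ converts $L^2_t$ bounds into $L^q_t$ bounds.

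Put $c_1=\min(1,c_W/24)$.

\begin{lemma}\label{near}
Let $2\le q,p\le\infty$.

{\rm(i)} If $\rho=c_1k^2/\nu^2\ge R_0$, then for every $N$,
\[
\|u_{k,\nu}\|_{L^qL^p(M_\rho)}\le C_N(\nu/k^2)^N\|f_{k,\nu}\|_{L^2}.
\]

{\rm(ii)} If $\nu<1$ and $B\ge R_0$, then
\[
\|u_{0,\nu}\|_{L^qL^\infty(M_{B/\nu})}\le C_B\,\nu^{3/2-1/q}\|f_{0,\nu}\|_{L^2}.
\]

{\rm(iii)} If $M$ is nontrapping, then $\|e^{-it\sqrt\HH}f\|_{L^2(\R\times M_\rho)}\le C_\rho\|f\|_{L^2}$ for every $\rho$.
\end{lemma}

\begin{proof}
(i) On $M_{4\rho}$ we have $k^2W-E\ge2\nu^2$ for $E\le4\nu^2$. Apply \eqref{ims} to a solution $\psi$. Take $\zeta=\exp(\frac\nu2\min(\rho,3\rho-r))$ on $M_{3\rho}$, and let $\zeta$ decrease linearly to zero on $3\rho\le r\le4\rho$. We may assume $|dr|\le2$ on the end, so $|d\zeta|\le\nu\zeta$ on $M_{3\rho}$. This gives
\[
\|\psi\|_{L^2(M_{2\rho})}\lesssim(\nu\rho)^{-1}e^{-\nu\rho/2}\|\psi\|_{L^2(A_{2\rho})}.
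\]
Now use \eqref{led}, elliptic regularity, Sobolev embedding ($M$ has bounded geometry) and Bernstein's inequality in $t$. These cost powers of $\lambda$, $\rho$ and $1/\nu$. Each is bounded by a power of $k^2/\nu=\nu\rho/c_1$, and so is absorbed by the exponential.

(ii) Let $\phi(t)=\big(\sum_{j\ge0}|(\HH/8\nu^2)^ju_{0,\nu}(t)|^2\big)^{1/2}$. Kato's inequality for $\ell^2$-valued functions gives $\Delta\phi\ge-8\nu^2\phi$. Apply \eqref{led} to each term and sum over dyadic annuli, using Lemma \ref{local}(i) on $M_{R_0}$. We get
\[
\|\phi\|_{L^2(\R\times M_{2B/\nu})}\lesssim\nu^{-1/2}\|f_{0,\nu}\|_{L^2}.
\]
Lemma \ref{local}(ii) gives the case $q=2$, and Bernstein's inequality gives the rest.

(iii) Let $\rho\ge R_0$. The $u_{k,\nu}$ are orthogonal in $L^2(\R\times M_\rho)$, so we may treat them separately. If $c_1k^2/\nu^2\ge\rho$, use (i). Otherwise $\lambda/\nu\le C_\rho$, and we use Lemma \ref{local}(iii) and \eqref{led}.
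\end{proof}

\section{$L^2$-estimates and dispersive estimates}

\subsection{Rescaling}
Fix $k$ and $\nu$ with $f_{k,\nu}\ne0$. For a large constant $R_*\ge2R_0$, put
\begin{equation}\label{scales}
R=R_*\max\Big(1,\frac1\nu,\frac{k^2}{\nu^2}\Big),\quad h=\frac1{\nu R},\quad T=\frac{R\lambda}\nu,\quad\kappa=\frac k\lambda,\quad\gamma=\frac{\nu^2}{\lambda^2}.
\end{equation}
Then $h\le1$ and $\kappa^2+\gamma=1$. All estimates below are uniform in $k$ and $\nu$.

Fix $\omega_0\in S^2$. Over the cone $\angle(x,\omega_0)<150^\circ$ there is a trivialization in which $\vartheta=d\alpha+A$ with $A\in S^{-1}$. To obtain $A$, apply the homotopy formula to $d\vartheta$, contracting the cone to its axis along the spheres $|x|=\text{const}$. Write
\[
u_{k,\nu}=e^{ik\alpha}\big(\ell\sqrt{\det g_B}\big)^{-1/2}\tilde u(t,x),\qquad
v(t,y)=\frac{R^{3/2}e^{i\lambda Tt}\tilde u(Tt,Ry)}{\|f_{k,\nu}\|_{L^2}}.
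\]
In these variables $\nu^{-2}L_k$ becomes
\[
P_h=(hD-\kappa a)\cdot G(hD-\kappa a)+\kappa^2b+h^2V.
\]
Here $G=g_B^{-1}(Ry)$, $a=\frac\lambda\nu A(Ry)$, $b=\frac{\lambda^2}{\nu^2}W(Ry)$, and $V$ is bounded in $S^{-2-\mu}$. We denote the principal symbol by
\[
P(y,\xi,\kappa)=(\xi-\kappa a)\cdot G(\xi-\kappa a)+\kappa^2b.
\]
Since $\lambda^2/\nu^2\le2R/R_*$, on $|y|>1/2$ we have
\begin{equation}\label{small}
G-I,\ a,\ b=O(\epsilon)\ \text{ in }S^{-\mu},\qquad\epsilon=R_*^{-\mu}.
\end{equation}
We take $R_*$ so large that the finitely many smallness conditions on $\epsilon$ below hold.

Let $\Omega=\{|y|>1,\ \angle(y,\omega_0)<120^\circ\}$. Using a cutoff, extend the coefficients from $\Omega$ to $\R^3$ so that \eqref{small} still holds. Extend $v|_\Omega$ by zero. With $\tau=ih\partial_t$ and $E(\tau)=1+2\tau+\gamma\tau^2$, we have
\begin{equation}\label{veq}
(P_h-E(\tau))v=0\quad\text{on }\R\times\Omega.
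\end{equation}
The $\tau$-spectrum of $v$ lies in $\{\tau\ge0:E(\tau)\le4\}\subset[0,3/2]$. Unitarity and \eqref{led} give
\begin{equation}\label{vbd}
\|v\|_{L^\infty L^2}+\|\jb y^{-1}v\|_{L^2L^2}\lesssim1.
\end{equation}

We use the semiclassical pseudodifferential calculus for symbols satisfying $|\partial_y^\alpha\partial_\xi^\beta\sigma|\lesssim\jb y^{j-|\alpha|}\jb\xi^{l-|\beta|}$, in which each order of an expansion gains $h\jb y^{-1}\jb\xi^{-1}$. An operator is \emph{residual} if its kernel and all derivatives of the kernel are $O(h^N\jb y^{-N}\jb z^{-N})$ for every $N$. A function $\varrho(t,y)$ is \emph{negligible} if
\[
\|\jb y^N\varrho\|_{L^qL^\infty}\le C_Nh^N\qquad\text{for all $N$ and all }2\le q\le\infty.
\]
By \eqref{vbd}, residual operators map $v$ to negligible functions.

\subsection{The microlocalized propagator and $L^2$-estimates}
Fix $\xi_0\in S^2$ with $\xi_0\cdot\omega_0\ge0$, and let $e$ be the unit bisector of $\omega_0$ and $\xi_0$. Set
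\begin{gather*}
\mathcal C_j=\{y:\ y\cdot e>6-j,\ \angle(y,e)<(45+5j)^\circ\},\qquad1\le j\le4,\\
\mathcal B=\{\xi:\ \tfrac14\le|\xi|\le4,\ \angle(\xi,\xi_0)\le2^\circ\}.
\end{gather*}
The sets $\mathcal C_1\subset\dots\subset\mathcal C_4\subset\Omega$ are convex. They are invariant under adding vectors within $50^\circ$ of $e$, and $\mathcal B$ lies within $47^\circ$ of $e$.

In the next lemma we freeze $G,a,b$ and regard $\kappa\in[-2,2]$ as an independent variable. Then $P$ is homogeneous of degree two in $(\xi,\kappa)$. The construction is that of Isozaki and Kitada. We give it in order to record the dependence on $\kappa$.

\begin{lemma}\label{ik}
There is a smooth real function $\phi$ on $\mathcal C_4\times\mathcal B\times[-2,2]$ such that $P(y,\nabla_y\phi,\kappa)=|\xi|^2$, the gradient $\nabla_y\phi$ is homogeneous of degree one in $(\xi,\kappa)$, and
\begin{equation}\label{phase}
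|\partial_y^\alpha\partial_{\xi,\kappa}^\beta(\nabla_y\phi-\xi)|\le C_{\alpha\beta}\,\epsilon|y|^{-\mu-|\alpha|}.
\end{equation}
There is also an amplitude $c\in S^0$, with principal part $1+O(\epsilon)$, such that $e^{-i\phi/h}(P_h-|\xi|^2)(e^{i\phi/h}c)$ and all its derivatives are $O(h^N|y|^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
We seek the trajectory which starts at $y$ and has final momentum $\xi$:
\[
\dot Y=\partial_\xi P(Y,\eta),\qquad\eta(s)=\xi+\int_s^\infty\partial_yP(Y,\eta)\,ds',\qquad Y(s)=y+\int_0^s\dot Y\,ds'.
\]
This is a fixed point problem for bounded continuous $(\dot Y,\eta)$ in a small ball around $(2\xi,\xi)$, with norm $\max(\|\dot Y\|_\infty,4\|\eta\|_\infty)$. On this ball $Y(s)\in\mathcal C_4$ and $|Y(s)|\sim|y|+s$. For $P=|\xi|^2$ the map is $(\dot Y,\eta)\mapsto(2\eta,\xi)$, which has Lipschitz constant $1/2$. A unit variation of $\dot Y$ changes $Y(s)$ by at most $s$. So by \eqref{small}, the actual map differs from the free one by $O(\epsilon|y|^{-\mu})$, together with all derivatives in $(\dot Y,\eta,\xi,\kappa)$. Each $y$-derivative gains a further factor $|y|^{-1}$. The contraction principle and the implicit function theorem give a unique solution, and $\dot Y-2\xi$ and $\eta-\xi$ obey the bounds in \eqref{phase}.

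Consider a variation $(\delta Y,\delta\eta)$ with respect to $y$. If $\delta Y=O(\jb s^j)$ with $0\le j\le1$, the equations show that $\delta\eta$ and $\delta\dot Y$ are $O(\jb s^{j-1-\mu})$. Starting from $j=1$ and iterating, we find $\delta Y=O(1)$ and $\delta\eta\to0$. The symplectic product of two variations is constant in $s$, so it vanishes. Hence $\eta(0)\cdot dy$ is closed. We define $\phi$ by $\nabla_y\phi=\eta(0)$ and $\phi(10e,\xi,\kappa)=10e\cdot\xi$.

Conservation of $P$ gives the eikonal equation. Uniqueness gives $\eta(s)=\nabla_y\phi(Y(s))$. It also gives homogeneity, since $(Y(\sigma s),\sigma\eta(\sigma s))$ is the solution for $(\sigma\xi,\sigma\kappa)$.

Let $\mathcal X=\partial_\xi P(y,\nabla_y\phi)\cdot\nabla_y$ and $d=\frac12\operatorname{div}\mathcal X$, so that $d=O(\epsilon)$ in $S^{-1-\mu}$. With $\mathcal D=-\nabla\cdot G\nabla+V$,
\[
e^{-i\phi/h}(P_h-|\xi|^2)e^{i\phi/h}=-ih(\mathcal X+d)+h^2\mathcal D.
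\]
The transport equations are solved by
\[
c_0=\exp\int_0^\infty d(Y(s))\,ds,\qquad c_{j+1}=ic_0\int_0^\infty(c_0^{-1}\mathcal Dc_j)(Y(s))\,ds.
\]
As $|\partial_y^\alpha\partial_\xi^\beta Y|\lesssim(|y|+s)|y|^{-|\alpha|}$, integration along $Y$ maps $S^{-l-1}$ into $S^{-l}$ for $l>0$. Thus $c_j\in S^{-j}$, and we take an asymptotic sum $c\sim\sum h^jc_j$.
\end{proof}

We now return to $\kappa=k/\lambda$. For $j=2,4$, let $\chi_j\in S^0$ be supported in $\mathcal C_j$ and equal one on $\mathcal C_{j-1}$. Let $\tilde\beta$ be a real cutoff supported in $\{\frac13\le|\xi|\le\frac72,\ \angle(\xi,\xi_0)\le0.2^\circ\}$ and equal to one near
\[
\mathcal B_0=\{\tfrac12\le|\xi|\le3,\ \angle(\xi,\xi_0)\le0.1^\circ\}.
\]
Put $\sigma_1=\chi_2\tilde\beta$, $\sigma_2=\chi_4\tilde\beta c$ and $\sigma_3=e^{-i\phi/h}(P_h-|\xi|^2)(e^{i\phi/h}\sigma_2)$, and define
\[
J_jf(y)=(2\pi h)^{-3/2}\int e^{i\phi(y,\xi)/h}\sigma_j(y,\xi)f(\xi)\,d\xi.
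\]
Then $\sigma_3\in S^0$, and on $\mathcal C_3$ it is $O(h^N|y|^{-N})$ with all derivatives. Moreover,
\begin{equation}\label{intertw}
P_hJ_2=J_2|\xi|^2+J_3.
\end{equation}
The microlocalized propagator is
\[
U(t)=J_1e^{-it\mathcal F/h},\qquad\mathcal F(\xi)=\frac{\sqrt{\kappa^2+\gamma|\xi|^2}-1}\gamma=\frac{|\xi|^2-1}{1+\sqrt{\kappa^2+\gamma|\xi|^2}}.
\]
Note that $E(\mathcal F(\xi))=|\xi|^2$. On $\mathcal B$, the function $\mathcal F$ is bounded in $C^\infty$, and $\nabla\mathcal F$ is a positive multiple of $\xi$ of size comparable to one.

By convexity of $\mathcal C_4$,
\begin{equation}\label{kur}
\phi(y,\xi)-\phi(z,\xi)=(y-z)\cdot\Xi,\qquad\Xi=\int_0^1\nabla_y\phi(z+s(y-z),\xi,\kappa)\,ds.
\end{equation}
Here $\Xi-\xi=O(\epsilon)$ with all derivatives in $(\xi,\kappa)$, and $\Xi$ is homogeneous of degree one in $(\xi,\kappa)$.

\begin{lemma}[$L^2$-estimates]\label{L2}
The operators $J_j$ and $U(t)$ are uniformly bounded on $L^2$. The operator $J_1J_2^*$ is a semiclassical pseudodifferential operator of order zero, elliptic for $y\in\mathcal C_1$ and $\xi$ near $\mathcal B_0$.
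\end{lemma}

\begin{proof}
By \eqref{kur} and integration by parts in $\xi$, the kernel of $J_iJ_j^*$ is $O(h^{-3}\jb{(y-z)/h}^{-N})$. Schur's test gives the bounds. The same argument shows that the part of the kernel with $|y-z|\ge|y|/10$ is residual. On the remaining part, $\Xi$ is a symbol of order zero in $(y,z)$, and the substitution $\xi\mapsto\Xi$ produces a pseudodifferential kernel. The principal symbol of $J_1J_2^*$ at $(y,\nabla_y\phi(y,\xi))$ is $\chi_2\tilde\beta^2c_0/|\det\partial_y\partial_\xi\phi|$.
\end{proof}

\subsection{Dispersive estimates}

\begin{proposition}[Microlocalized dispersive estimates]\label{disp}
We have
\[
\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim h^{-3}\Big(1+\frac{|t-s|}h\Big)^{-1}\Big(1+\kappa^2\frac{|t-s|}h\Big)^{-1/2}.
\]
\end{proposition}

\begin{proof}
We may take $s=0$ and $n=|t|/h\ge1$. With $\zeta=(y-z)/t$, the kernel is
\[
(2\pi h)^{-3}\chi_2(y)\chi_2(z)\int e^{\pm in\Phi}\tilde\beta^2\,d\xi,\qquad\Phi=\zeta\cdot\xi-\mathcal F+\Psi,\quad\Psi=\zeta\cdot(\Xi-\xi).
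\]
Let $C_0$ be a large absolute constant. If $|\zeta|\notin[C_0^{-1},C_0]$ or $\angle(\zeta,\xi_0)\ge1^\circ$, then $|\nabla\Phi|\gtrsim1+|\zeta|$ on $\supp\tilde\beta$, and the integral is $O(n^{-N})$.

In the remaining case write $\xi=\rho\omega$ with $\omega\in S^2$. For each $\rho$ there is a unique critical point $\omega(\rho)=\zeta/|\zeta|+O(\epsilon)$ within $2^\circ$ of $\xi_0$, and it is uniformly nondegenerate. Stationary phase in $\omega$ reduces the integral to
\[
n^{-1}\int e^{\pm in\Phi_*(\rho)}\sigma(\rho,n)\,d\rho,\qquad\Phi_*(\rho)=\Phi(\rho\,\omega(\rho)),
\]
where $\sigma$ and $\partial_\rho\sigma$ are bounded and supported in $[\frac14,4]$.

Since $\Psi$ is homogeneous of degree one in $(\rho,\kappa)$, Euler's identity gives
\[
(\rho\partial_\rho-1)\Psi=-\kappa\partial_\kappa\Psi,\qquad\rho^2\partial_\rho^2\Psi=\kappa^2\partial_\kappa^2\Psi.
\]
Consequently
\[
\Phi_{\rho\rho}=-\kappa^2(\kappa^2+\gamma\rho^2)^{-3/2}+O(\epsilon\kappa^2).
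\]
At the critical point $\Phi_\omega=0$, and so
\[
\rho\Phi_{\rho\omega}=\partial_\omega(\rho\partial_\rho-1)\Phi=-\kappa\,\partial_\omega\partial_\kappa\Psi=O(\epsilon|\kappa|).
\]
For small $\epsilon$ it follows that
\[
|\Phi_*''|=|\Phi_{\rho\rho}-\Phi_{\rho\omega}\Phi_{\omega\omega}^{-1}\Phi_{\omega\rho}|\gtrsim\kappa^2.
\]
Van der Corput's lemma bounds the $\rho$-integral by $C(1+\kappa^2n)^{-1/2}$.
\end{proof}

We next show that $U(t)$ describes the outgoing part of $v$. Let $\chi\in S^0$ be supported in
\begin{equation}\label{chisupp}
\{|y|\ge10,\ \angle(y,\omega_0)\le1^\circ\},
\end{equation}
and let $\beta_0$ be a smooth function supported in $\mathcal B_0$.

\begin{proposition}\label{rep}
There is an operator $B$ with kernel $O(h^{-3}\jb{(y-z)/h}^{-N})$ for every $N$, with the following property. For each $t_1\in\R$ there is $f_*$ with $\|f_*\|_{L^2}\lesssim1$ such that
\[
\beta_0(hD)\chi v(t)=BU(t)f_*+\varrho(t),\qquad t\le t_1,
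\]
where $1_{t\le t_1}\varrho$ is negligible uniformly in $t_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{L2} and the elliptic parametrix construction, $\beta_0(hD)\chi=BJ_1J_2^*$ modulo a residual operator. The symbol of $B$ has order zero and compact support in $\xi$, which gives the kernel bound.

Let $w=J_2^*v$, so $\|w(t)\|_{L^2}\lesssim1$. For smooth $f$, the function $J_2f$ is Schwartz and supported in $\Omega$. Testing \eqref{veq} against it and using \eqref{intertw}, we get
\[
(\tau-\mathcal F)(2+\gamma\tau+\gamma\mathcal F)w=(E(\tau)-|\xi|^2)w=J_3^*v.
\]
Choose $\zeta_0\in C_c^\infty((-\frac12,2))$ equal to one near $[0,\frac32]$. On its support $2+\gamma\tau+\gamma\mathcal F\ge\frac12$. Applying the multiplier $\zeta_0(\tau)/(2+\gamma\tau+\gamma\mathcal F)$ gives
\[
(ih\partial_t-\mathcal F)w(t)=\int_\R\mathfrak m(\sigma,\xi)\,J_3^*v(t-h\sigma)\,d\sigma,
\]
where $\mathfrak m$ and its $\xi$-derivatives decay rapidly in $\sigma$. Put $f_*=e^{it_1\mathcal F/h}w(t_1)$. Duhamel's formula, solved backwards from $t_1$, reads
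\begin{equation}\label{duh}
J_1w(t)=U(t)f_*+\frac ih\int_0^{t_1-t}\!\!\int_\R J_1e^{is\mathcal F/h}\mathfrak m(\sigma,\cdot)J_3^*\,v(t+s-h\sigma)\,d\sigma\,ds.
\end{equation}

We claim that for $s\ge0$ the kernel of $J_1e^{is\mathcal F/h}\mathfrak mJ_3^*$ is $O(h^ND^{-N}\jb\sigma^{-N})$ for every $N$, where $D=|y|+|z|+s$. Its phase has $\xi$-gradient
\[
y+s\nabla\mathcal F-z+O(\epsilon|y-z|),
\]
and its higher $\xi$-derivatives are $O(D)$. As $y\in\mathcal C_2$ and $s\ge0$, the point $y+s\nabla\mathcal F$ lies in $\mathcal C_2$ and has norm comparable to $|y|+s$. Hence the gradient has size comparable to $D$ if $z\in\mathcal C_4\setminus\mathcal C_3$, or if $|z|\le c'D$ for a small fixed $c'$. In those cases we integrate by parts. In the remaining case $\sigma_3(z,\xi)=O(h^ND^{-N})$. This proves the claim.

By \eqref{vbd} and Young's inequality in time, the last term of \eqref{duh} is negligible. The operator $B$ preserves negligible functions, so the proof is complete.
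\end{proof}

\section{Strichartz estimates}

In the estimates for a single mode, $(q,p)$ is $4$-admissible if $k\ne0$ and $3$-admissible if $k=0$. Define
\begin{align*}
\Gamma&=h^{1/q-3\theta}|\kappa|^{-2/(3q)},&\mathcal N_{k,\nu}&=|k|^{-\theta}\lambda^{s_4}\|f_{k,\nu}\|_{L^2}&&(k\ne0),\\
\Gamma&=h^{1/q-3\theta},&\mathcal N_{0,\nu}&=\nu^{s_3}\|f_{0,\nu}\|_{L^2}&&(k=0).
\end{align*}
Note that $\Gamma\ge1$. Returning from $v$ to $u_{k,\nu}$ multiplies $L^qL^p$ norms by a factor comparable to $T^{1/q}R^{-3\theta}\|f_{k,\nu}\|_{L^2}$, and
\begin{equation}\label{unscale}
T^{1/q}R^{-3\theta}\,\Gamma\,\|f_{k,\nu}\|_{L^2}\le\mathcal N_{k,\nu}.
\end{equation}
Indeed, \eqref{scales} gives $T^{1/q}R^{-3\theta}h^{1/q-3\theta}=\lambda^{1/q}\nu^{3\theta-2/q}$. This settles the case $k=0$. For $k\ne0$ we have $3\theta\ge2/q$, and therefore
\[
\lambda^{1/q}\nu^{3\theta-2/q}\lambda^{2/(3q)}|k|^{\theta-2/(3q)}\le\lambda^{4\theta-1/q}.
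\]

\subsection{Semiclassical Strichartz estimates}
We use the theorem of Keel and Tao \cite{KT} in the following form. Suppose that $U(t)$ is uniformly bounded on $L^2$ and that $\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C_1|t-s|^{-\sigma}$. Let $\theta_0=\frac12-\frac1{p_0}$, $\frac1q=\sigma\theta_0$, $q\ge2$ and $p_0<\infty$. Then $\|U(t)f\|_{L^qL^{p_0}}\lesssim C_1^{\theta_0}\|f\|_{L^2}$.

Fix a smooth $\beta$ supported in $\{\frac12\le|\xi|\le3\}$ and equal to one on $\{\frac34\le|\xi|\le\frac52\}$.

\begin{proposition}\label{far}
Let $\chi\in S^0$ be supported in the set \eqref{chisupp}. Then $(1-\beta(hD))\chi v$ is negligible, and $\|\beta(hD)\chi v\|_{L^qL^p}\lesssim\Gamma$.
\end{proposition}

\begin{proof}
For $1\le E\le4$, the operator $P_h-E$ is elliptic on $\supp(1-\beta)$ by \eqref{small}. Let $\tilde\chi\in S^0$ be supported in $\Omega$ and equal one on $\{|y|\ge5,\ \angle(y,\omega_0)\le2^\circ\}$. A parametrix gives
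\[
(1-\beta(hD))\chi=B_E\,\tilde\chi(P_h-E)+\mathcal R_E,
\]
with $\mathcal R_E$ residual uniformly in $E$. Apply this to the time Fourier transform of $v$. The first term vanishes by \eqref{veq}. Plancherel's theorem and \eqref{vbd} show that $\jb y^N(1-\beta(hD))\chi v$ is $O(h^N)$ in $L^2_tH^2_y$ for all $N$. Sobolev embedding in $y$ and Bernstein's inequality in $t$ prove the first assertion.

For the second, split $\beta$ into finitely many real functions $\beta_0$, each supported in a set $\mathcal B_0$ with some axis $\xi_0$. We may assume $\xi_0\cdot\omega_0\ge0$. Indeed, $\overline{v(-t,y)}$ satisfies the same hypotheses with $-\kappa$ in place of $\kappa$, and this substitution reverses $\xi$. By Proposition \ref{disp},
\[
\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim
\begin{cases}h^{-3/2}|\kappa|^{-1}|t-s|^{-3/2},&k\ne0,\\ h^{-2}|t-s|^{-1},&k=0.\end{cases}
\]
Apply the Keel--Tao theorem with $\sigma=\frac32$ or $\sigma=1$, respectively. Admissibility gives $p_0\le p$, and the operator $B$ of Proposition \ref{rep} maps $L^{p_0}$ to $L^p$ with norm $O(h^{-3(\theta-\theta_0)})$. In both cases we obtain $\|BU(t)f_*\|_{L^qL^p}\lesssim\Gamma$. Now use Proposition \ref{rep} and let $t_1\to\infty$.
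\end{proof}

For $0<\nu<|k|$ it remains to treat the region containing the turning points,
\[
Z_{k,\nu}=\{\max(R_*,c_1k^2/\nu^2)\le r\le20R\}.
\]
Here we use the short time estimate of Koch--Tataru--Zworski \cite[Section 4]{KTZ}. Let $\mathcal F_0,\sigma\in C_c^\infty(T^*\R^3)$, with $\mathcal F_0$ real and $\partial_\xi^2\mathcal F_0$ nondegenerate on $\supp\sigma$. Then, for some $t_0>0$,
\begin{equation}\label{ktz}
\|\sigma^we^{-it\mathcal F_0^w/h}f\|_{L^q([-t_0,t_0];L^{p_0})}\lesssim h^{-1/q}\|f\|_{L^2},\qquad\frac2q+\frac3{p_0}=\frac32,\quad q\ge2,
\end{equation}
where $w$ denotes semiclassical Weyl quantization. The constants depend only on the supports, finitely many derivatives of the symbols, and a lower bound for $|\det\partial_\xi^2\mathcal F_0|$.

\begin{proposition}\label{turn}
If $\nu<|k|$, then $\|u_{k,\nu}\|_{L^qL^p(Z_{k,\nu})}\lesssim\mathcal N_{k,\nu}$.
\end{proposition}

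\begin{proof}
In the variable $y$, the set $Z_{k,\nu}$ lies in the fixed annulus $c_1/R_*\le|y|\le20$. Cover it by a bounded number of small balls of fixed radius. On a fixed dilate of such a ball, use the rescaling of Section 3.1 without cutting off $v$ or the coefficients. There the coefficients are bounded in $C^\infty$, $G\ge\frac12I$ and $b\ge0$. Equation \eqref{veq} holds, and $v$ and $h\nabla v$ are bounded in $L^2_{t,y}$ by \eqref{led} and elliptic regularity. For a cutoff $\chi$ equal to one on the ball, it follows that
\begin{equation}\label{cutoff}
(E(\tau)-P_h)\chi v=O_{L^2(\R^4)}(h).
\end{equation}

Let $\sigma_0(y,\xi)$ be a cutoff equal to one near $\{y\in\supp\chi,\ P\le5\}$, and put $v_0=\sigma_0^w\chi v$. As in the preceding proof, $\chi v-v_0$ is negligible. Let $\mathcal F_0\in C_c^\infty$ be real and equal to $\gamma^{-1}(\sqrt{\kappa^2+\gamma P}-1)$ near $\supp\sigma_0$. Since $\kappa^2\ge\frac12$, on that set
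\[
\partial_\xi^2\mathcal F_0\ge\kappa^2(\kappa^2+\gamma P)^{-3/2}G\gtrsim I.
\]
We have $E(\tau)-P=(\tau-\mathcal F_0)(2+\gamma\tau+\gamma\mathcal F_0)$ there. Apply to \eqref{cutoff} the space-time operator with symbol $\zeta_0(\tau)\sigma_0/(2+\gamma\tau+\gamma\mathcal F_0)$. This gives
\[
(ih\partial_t-\mathcal F_0^w)v_0=hv_1,\qquad\|v_0\|_{L^2(\R^4)}+\|v_1\|_{L^2(\R^4)}\lesssim1.
\]
Take $\sigma=1$ near $\supp\sigma_0$, with slightly larger support, so that $v_0-\sigma^wv_0$ is negligible. On each interval $I$ of length $t_0$, use \eqref{ktz} and Duhamel's formula, and average over the initial time. We get
\[
\|\sigma^wv_0\|_{L^q(I;L^{p_0})}\lesssim h^{-1/q}\big(\|v_0\|_{L^2(I\times\R^3)}+\|v_1\|_{L^2(I\times\R^3)}\big).
\]
Since $q\ge2$, these bounds can be summed over a partition of $\R$. Bernstein's inequality at frequency $1/h$ then gives $\|\chi v\|_{L^qL^p}\lesssim h^{1/q-3\theta}\le\Gamma$. We conclude by \eqref{unscale}.
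\end{proof}

\subsection{Homogeneous Strichartz estimates}
Let $\mathcal K_0=M_{20R_*}$ and $u_k=\sum_\nu u_{k,\nu}$.

\emph{Summation in $\nu$.} We claim that, uniformly in $k$,
\begin{equation}\label{mode}
\|u_k\|^2_{L^qL^p(M\setminus\mathcal K_0)}\lesssim\sum_\nu\mathcal N_{k,\nu}^2.
\end{equation}
We shall use the inequality
\begin{equation}\label{mol}
\Big\|\sum_{j\ge0}a_j2^{-3j/p}\jb{2^{-j}r}^{-4}\Big\|_{L^p}\lesssim\|a\|_{\ell^p}\le\|a\|_{\ell^2},
\end{equation}
valid on $M$ and on $\R^3$. It follows from Schur's test on the shells $r\sim2^i$, which have volume $O(2^{3i})$.

Let $\chi_0(s)$ vanish for $s\le10$ and equal one for $s\ge20$. With $R=R(k,\nu)$ as in \eqref{scales}, write
\[
u_{k,\nu}=\chi_0(r/R)u_{k,\nu}+(1-\chi_0(r/R))u_{k,\nu}.
\]
Split the first term by a fixed finite partition of unity on $S^2$, and apply Proposition \ref{far}. The trivializations do not depend on $\nu$, and $hD_y=D_x/\nu$. So the main terms have spatial frequency comparable to $\nu$. The Littlewood--Paley inequality on $\R^3$, Minkowski's inequality and \eqref{unscale} bound their sum as required.

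In the original variables, the negligible terms are at most
\[
h\,a_\nu(t)R^{-3/p}\jb{x/R}^{-4},\qquad\|a_\nu\|_{L^q}\lesssim\mathcal N_{k,\nu}.
\]
If $k\ne0$, then $h\le\min(1/\nu,\nu/k^2)$ is summable over dyadic $\nu$, uniformly in $k$. If $k=0$ and $\nu\ge1$, then $h\le1/\nu$ is summable. If $k=0$ and $\nu<1$, then $R=R_*/\nu$, and we use \eqref{mol} and Minkowski's inequality.

The term $(1-\chi_0(r/R))u_{k,\nu}$ vanishes outside $\mathcal K_0$ unless $\nu<\max(1,|k|)$. If $k=0$, Lemma \ref{near}(ii) bounds it on all of $M$ by $a_\nu(t)R^{-3/p}\jb{r/R}^{-4}$ with $\|a_\nu\|_{L^q}\lesssim\mathcal N_{0,\nu}$, and \eqref{mol} applies again.

If $k\ne0$, its support outside $\mathcal K_0$ is covered by $Z_{k,\nu}$ and the region in Lemma \ref{near}(i). For fixed $k$ the sets $Z_{k,\nu}$ have bounded overlap. Hence the bounds of Proposition \ref{turn} can be summed in $\ell^2$. The bounds of Lemma \ref{near}(i) with $N=1$ are at most $C(\nu/|k|)\mathcal N_{k,\nu}$, and $\sum_{\nu<|k|}\nu/|k|\le2$. This proves \eqref{mode}.

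\emph{Summation in $k$.} Apply the embedding $H^\theta(S^1)\subset L^p(S^1)$ on each orbit and then Minkowski's inequality, as in the product case \cite{TV,HV}. By \eqref{mode},
\[
\Big\|\sum_{k\ne0}u_k\Big\|^2_{L^qL^p(M\setminus\mathcal K_0)}\lesssim\sum_{k\ne0}|k|^{2\theta}\|u_k\|^2_{L^qL^p(M\setminus\mathcal K_0)}\lesssim\sum_{k\ne0}\sum_\nu\lambda^{2s_4}\|f_{k,\nu}\|^2_{L^2}\lesssim\|f\|^2_{\dot H^{s_4}}.
\]
For $k=0$, the right side of \eqref{mode} is at most $C\|f\|^2_{\dot H^{s_3}}$. Every $3$-admissible pair is $4$-admissible. Thus \eqref{Sb} and the homogeneous case of \eqref{Sa} hold with $\mathcal K=\mathcal K_0$.

\emph{The nontrapping case.} It remains to estimate $u=e^{-it\sqrt\HH}f$ on $\mathcal K_0$. The terms with $k=0$ and $\nu<1$ have already been bounded there. So we may assume $f=1_{[1,\infty)}(\HH)f$. We combine local energy decay with local Strichartz estimates, as in \cite{SS,Bu}.

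Let $(q,p)$ be $4$-admissible, $s=s_4$, and let $\chi\in C_c^\infty(M)$ equal one on $\mathcal K_0$. Embed a neighbourhood of $\supp\chi$ isometrically in a closed four-manifold. On every unit interval $I$, the local estimates \cite{Kap,Ta,KT} give
\[
\|\chi u\|_{L^q(I;L^p)}\lesssim\|\chi u\|_{L^2(I;H^s)}+\|\chi\partial_tu\|_{L^2(I;H^{s-1})}+\|[\HH,\chi]u\|_{L^2(I;H^{s-1})}.
\]
Since $q\ge2$, summation over $I$ gives the same inequality with $I=\R$. Let $\tilde\chi$ be a cutoff supported in the interior of $M_\rho$. By elliptic regularity, solutions of $(\HH-\tau^2)\psi=0$ satisfy $\|\tilde\chi\psi\|_{H^\sigma}\lesssim\jb\tau^\sigma\|\psi\|_{L^2(M_\rho)}$ for every real $\sigma$. For $\rho$ large, Plancherel's theorem and Lemma \ref{near}(iii) therefore give
\[
\|\chi u\|_{L^qL^p}\lesssim\|e^{-it\sqrt\HH}\HH^{s/2}f\|_{L^2(\R\times M_\rho)}\lesssim\|f\|_{\dot H^s}.
\]
Hence we may take $\mathcal K=\emptyset$.

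\subsection{Inhomogeneous Strichartz estimates}
Let $\Pi$ be the projection onto $\bigoplus_{k\ne0}L^2_k$. The dual of the homogeneous estimate for $(\tilde q,\tilde p)$ is
\[
\Big\|\int_\R\HH^{-1/2}e^{\pm it'\sqrt\HH}\,\Pi1_{M\setminus\mathcal K}F(t')\,dt'\Big\|_{\dot H^s}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde p'}}.
\]
This gives the $L^\infty\dot H^s$ bound in \eqref{Sa}. Composing it with the homogeneous estimate for $(q,p)$ bounds the untruncated Duhamel operator from $L^{\tilde q'}L^{\tilde p'}$ to $L^qL^p(M\setminus\mathcal K)$. By the Christ--Kiselev lemma \cite{CK}, the operator truncated to $t'<t$ is also bounded if $q>\tilde q'$. This condition can fail only for $q=\tilde q=2$. In that case $s_4(q,p)$ and $s_4(\tilde q,\tilde p)$ are both at least $5/6$, so they cannot sum to one. The proof of Theorem \ref{main} is complete.

\section{Well-posedness and scattering}

We prove Theorem \ref{nonlin}. Write
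\[
\mathcal IF(t)=\int_0^t\frac{\sin((t-t')\sqrt\HH)}{\sqrt\HH}F(t')\,dt'.
\]
In case (i), the pairs $(3,6)$ and $(4,4)$ are $3$-admissible, with $(s_3,s_4)=(\frac23,1)$ and $(\frac12,\frac34)$. By \eqref{Sb}, a linear solution $u_{\rm lin}$ is bounded in $\mathcal S$ by the $\mathcal H$-norm of its data. Let $\mathcal Y=L^1L^2\cap L^{4/3}L^{4/3}$. Minkowski's inequality and the dual of \eqref{Sb} for $(4,4)$ give, respectively,
\begin{align*}
\Big\|1_{[1,\infty)}(\HH)\int\HH^{-1/2}e^{\pm it'\sqrt\HH}F\,dt'\Big\|_{\dot H^1\cap\dot H^{1/2}}&\lesssim\|F\|_{L^1L^2},\\
\Big\|1_{[0,1)}(\HH)\int\HH^{-1/2}e^{\pm it'\sqrt\HH}F\,dt'\Big\|_{\dot H^1\cap\dot H^{1/2}}&\lesssim\|F\|_{L^{4/3}L^{4/3}}.
\end{align*}
Applying the Christ--Kiselev lemma to each part, we obtain
\begin{equation}\label{inh}
\|\mathcal IF\|_{\mathcal S}+\|(\mathcal IF,\partial_t\mathcal IF)\|_{L^\infty\mathcal H}\lesssim\|F\|_{\mathcal Y}.
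\end{equation}

In case (ii), we work with functions which are odd under $\pi\in S^1$. They have zero mean on every orbit, and the nonlinearity preserves oddness. The pair $(\frac{10}3,\frac{10}3)$ is $4$-admissible with $s_4=\frac12$. So \eqref{Sa} gives both the bound for $u_{\rm lin}$ and \eqref{inh}, with $\mathcal Y=L^{10/7}L^{10/7}$.

In both cases H\"older's inequality gives
\[
\big\||u|^{a-1}u-|v|^{a-1}v\big\|_{\mathcal Y}\lesssim(\|u\|_{\mathcal S}+\|v\|_{\mathcal S})^{a-1}\|u-v\|_{\mathcal S}.
\]
For small data, the map $u\mapsto u_{\rm lin}\pm\mathcal I(|u|^{a-1}u)$ is therefore a contraction on a small ball of $\mathcal S$. Its fixed point satisfies $(u,\partial_tu)\in C(\R;\mathcal H)$ by \eqref{inh}. The same estimates on short time intervals give uniqueness. Finally, the $\mathcal Y$-norm of $|u|^{a-1}u$ on $\{|t|>t_1\}$ tends to zero as $t_1\to\infty$. By \eqref{inh}, the pullback of $(u,\partial_tu)(t)$ by the linear flow is Cauchy in $\mathcal H$ as $t\to\pm\infty$. This proves scattering.

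\end{document}
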